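# Generalised cores and Diophantine equations in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunat, Chapelier-Laget and Gerber exhibited four affine types of rank two in which the generalised cores of size $N$ represent the orbits of a free action on all integer solutions of a quadratic equation $F(\xi)=aN+b$. We determine all affine types with this property. They are the types whose Coxeter number has no prime factor other than 2 and 3, except $E_6^{(1)}$, $F_4^{(1)}$, $A^{(2)}_{9^k-1}$ and $D^{(2)}_{9^k}$. In particular they have unbounded rank. We also prove that the number of $t$-cores, or of self-conjugate $t$-cores, is proportional to a representation number $r_F(aN+b)$ if and only if $t=2^i3^j$. Finally, we treat the other fundamental weights of the classical types.

## 1. Introduction

### The problem

Fix an affine type with nodes $0,\dots,n$, labels $a_0,\dots,a_n$, Coxeter number $h=\sum a_i$ and Weyl group $W=M\rtimes W_0$. We follow the conventions of [BCG, K1] and put $V=M\otimes\mathbb Q$.

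For a fundamental weight $\Lambda$, a *$\Lambda$-core* is an element $\mu$ of the orbit $W\Lambda$. Its *size* is $\operatorname{ht}(\Lambda-\mu)$, the atomic length of [CG]. Let $\mathcal B_\Lambda(N)$ be the set of $\Lambda$-cores of size $N$.

We identify a core with a point of $V$, namely its finite part divided by its level. The $\Lambda_0$-cores are then the points of $M$; these are the generalised cores of [BCG]. They correspond, preserving size, to $t$-core partitions in type $A^{(1)}_{t-1}$ and to self-conjugate $2n$-cores in type $C_n^{(1)}$.

**Definition.** A *parametrisation* for $\Lambda$ consists of a positive definite integral quadratic form $F$ in $r$ variables, integers $a>0$ and $b$, an affine map $\varphi:V\to\mathbb Q^r$, and a finite group $G$ of rational isometries of $F$, such that
$$\{\xi\in\mathbb Z^r:F(\xi)=aN+b\}=G\cdot\varphi(\mathcal B_\Lambda(N))\qquad\text{for all }N\ge0 .$$
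It is *perfect* if each solution equals $g\varphi(\mu)$ for exactly one pair $(g,\mu)$. This is the mechanism described in Steps 1–4 of the introduction of [BCG], with arbitrary $F$.

A *counting formula* is an identity $r_F(aN+b)=\kappa\,|\mathcal B_\Lambda(N)|$, valid for all large $N$, with a constant $\kappa>0$. Here $r_F$ counts integer representations by $F$, and no map or group is required. A perfect parametrisation gives a counting formula with $\kappa=|G|$.

### Previously known results

- Brunat, Chapelier-Laget and Gerber [BCG] give perfect parametrisations for $\Lambda_0$ in types $A_2^{(1)}$ (due to Brunat and Nath [BN]), $C_2^{(1)}$, $D_3^{(2)}$ and $D_4^{(3)}$, and for $\Lambda_1$ in type $C_2^{(1)}$. They prove a weaker statement in type $A_3^{(1)}$ and find no analogue in types $A_4^{(2)}$ and $G_2^{(1)}$. They ask about other types, other weights, and self-conjugate 8-cores.
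- Li, Zhang and Zhu [LZZ] consider all fundamental weights of the classical types, with solutions taken modulo signed permutations. They parametrise all solutions in some cases of small rank, and obtain closed formulas in types $C_2^{(1)}$, $D_3^{(2)}$, $B_3^{(1)}$, $D_4^{(2)}$, $B_4^{(1)}$ and $D_4^{(1)}$.
- Counting formulas are known for 4-cores [OS], self-conjugate 4-cores [A] and self-conjugate 6-cores [HJ]. For general $t$, the known descriptions impose congruence conditions on the variables [GKS, MT].

The different question of which sizes occur is studied, mainly for weights of higher level, in [CGJL]. To my knowledge, no perfect parametrisations of unbounded rank were known, and none had been ruled out for arbitrary $F$.

### New results

Let $\rho^\vee\in V$ satisfy $(\rho^\vee|\alpha_i)=1$ for $1\le i\le n$. Put
$$y=\rho^\vee/h,\qquad Q(v)=\tfrac h2|v|^2,\qquad c=Q(y),\qquad \Gamma=M+\mathbb Zy,\qquad m=[\Gamma:M].$$
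Call $v\in\Gamma$ a *generator* if it generates the cyclic group $\Gamma/M$. Call a positive integer *3-smooth* if it has the form $2^i3^j$.

**Theorem A.** *In every affine type, the stabiliser $G$ of $\Gamma$ in $W_0$ is isomorphic to $(\mathbb Z/m)^\times$. For every $N\geq0$, the map $(g,q)\mapsto g(y-q)$ is a bijection from $G\times\mathcal B_{\Lambda_0}(N)$ onto the set of generators $v$ with $Q(v)=N+c$.*

*In untwisted types, every solution $v\in\Gamma$ is a generator whenever the numerator of $N+c$ is prime to $h$.*

**Theorem B.** *A perfect parametrisation for $\Lambda_0$ exists if and only if $h$ is 3-smooth and the type is none of*
$$E_6^{(1)},\qquad F_4^{(1)},\qquad A^{(2)}_{9^k-1},\qquad D^{(2)}_{9^k}\qquad(k\ge1).$$
*When it exists, Theorem A provides one. In all the other types, apart from $A^{(2)}_{9^k-1}$ with $k$ odd, there is no parametrisation at all and no counting formula.*

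Thus each of the seven classical families contains infinitely many types with a perfect parametrisation. The exceptional types having one are $E_7^{(1)}$, $G_2^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$. The two rank-two cases left open in [BCG] have opposite answers: $G_2^{(1)}$ has one and $A_4^{(2)}$ does not.

Write $c_t(N)$ and $sc_t(N)$ for the numbers of $t$-cores and self-conjugate $t$-cores of size $N$, and $\phi$ for Euler's function.

**Theorem C.** *Let $t\ge2$. Each of $c_t$ and $sc_t$ has a counting formula if and only if $t$ is 3-smooth. In that case the following hold for all $N\ge0$.*

1. *With $p_0=0$, $p_1=\xi_1$ and $p_i=i\xi_1+t\xi_i$ for $2\le i<t$,*
$$t\,\phi(t)\,c_t(N)=\#\Big\{\xi\in\mathbb Z^{t-1}:\sum_{0\le i<j<t}(p_i-p_j)^2=\tfrac{t^2}{12}(24N+t^2-1)\Big\}.$$
2. *For $t=2n$,*
$$\phi(2t)\,sc_t(N)=\#\Big\{\xi\in\mathbb Z^n:\xi_1^2+\sum_{i=2}^n\big((2i-1)\xi_1+2t\xi_i\big)^2=4tN+\tfrac{t(t^2-1)}6\Big\}.$$
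3. *For $t=2n+1$,*
$$\phi(t)\,sc_t(N)=\#\Big\{\xi\in\mathbb Z^n:\xi_1^2+\sum_{i=2}^n(i\xi_1+t\xi_i)^2=tN+\tfrac{t(t^2-1)}{24}\Big\}.$$

For example, the self-conjugate 8-cores of size $N$ represent the orbits of a free action of $(\mathbb Z/16)^\times$ on all integer solutions of
$$\xi_1^2+(3\xi_1+16\xi_2)^2+(5\xi_1+16\xi_3)^2+(7\xi_1+16\xi_4)^2=32N+84 .$$
This answers the question on 8-cores in [BCG].

In a classical type, a fundamental weight is either the image of $\Lambda_0$ under a diagram automorphism, and so is covered by Theorem B, or it appears in the next theorem.

**Theorem D.**

1. *In types $B_n^{(1)}$, $A^{(2)}_{2n-1}$ and $A^{(2)}_{2n}$, the weight $\Lambda_n$ has a perfect parametrisation if and only if $h$ is 3-smooth and the type is not $B^{(1)}_{9^k}$. Otherwise it has no parametrisation and no counting formula.*
2. *Consider a classical type other than $A_n^{(1)}$, and a node $j$ that is not a leaf of the diagram. If $h$ is not 3-smooth, then $\Lambda_j$ has no parametrisation and no counting formula. If $h$ is 3-smooth, it has a parametrisation whose group acts on $V$ by signed permutations exactly in the following cases:*
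   - *$C_n^{(1)}$, $D_n^{(1)}$ or $D^{(2)}_{n+1}$, with $|2j-n|\le2$;*
   - *$B_n^{(1)}$, with $|2j-n|\le1$;*
   - *$A_8^{(2)}$ with $j=1,2,3$, or $A_9^{(2)}$ with $j=2,3$.*

Our forms are in general not diagonal. Some change of form is necessary: the sums of $n$ squares modulo signed permutations used in [BCG] cannot work for $n\ge7$. A solution coming from a core has at most two zero coordinates, while Lagrange's theorem gives a solution with $n-4$ of them.

## 2. Reduction to lattices

View a real root $\alpha=\bar\alpha+s\delta$ as the affine function $v\mapsto(\bar\alpha|v)+s$ on $V$. We use the following standard facts [K1, Chapters 3 and 6].

- The group $W$ permutes the real roots and contains their reflections, and $\sum a_i\alpha_i=1$.
- Every $W$-orbit meets the alcove $\{\alpha_0,\dots,\alpha_n\ge0\}$, and interior points of the alcove have trivial stabiliser.
- We have $a_0=1$, except in type $A_{2n}^{(2)}$, where $a_0=2$.
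- The numbers $\alpha(0)$, and the numbers $\operatorname{ht}(q)=(\rho^\vee|q)$ for $q\in M$, lie in $a_0^{-1}\mathbb Z$.

Note that $\alpha_i(y)=1/h$ for all $0\le i\le n$.

Let $\Lambda$ have level $\ell$ and correspond to the point $x\in V$. Put
$$Q_\Lambda=\ell Q,\qquad c_\Lambda=Q_\Lambda(y-x),\qquad X=y-Wx .$$
The equality $(w\Lambda|w\Lambda)=(\Lambda|\Lambda)$ gives
$$\Lambda-w\Lambda=\ell(x-wx)+\tfrac\ell2\big(|wx|^2-|x|^2\big)\delta .$$
Taking heights and completing the square, as in [GKS, STW, BCG], we get
$$\operatorname{size}(wx)=Q_\Lambda(y-wx)-c_\Lambda. \tag{1}$$
The set $X$ is a finite union of cosets of $M$. For $\Lambda_0$ we have $X=y+M$, and for $k\in\mathbb Z$ and $q\in M$,
$$Q(ky-q)=k^2c-k\operatorname{ht}(q)+\tfrac h2|q|^2=k^2c+\operatorname{size}(q)-(k-1)\operatorname{ht}(q). \tag{2}$$

All lattices have full rank. For a lattice $L\subset V$, put
$$S(L)=\{v\in L:Q_\Lambda(v)\in c_\Lambda+\mathbb Z\}.$$

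**Lemma 1.** *Up to a choice of basis and a scaling of the equation, parametrisations for $\Lambda$ are the pairs $(L,G)$, with $L\subset V$ a lattice and $G\subset O(V)$ a finite group, such that*
$$S(L)=\bigcup_{g\in G}gX .$$
*The parametrisation is perfect if and only if this union is disjoint.*

*Proof.* Given $(L,G)$, identify $L$ with $\mathbb Z^n$ and choose $a$ such that $F=aQ_\Lambda$ is integral. Take $b=ac_\Lambda$ and $\varphi(v)=y-v$, and apply (1).

Conversely, take a parametrisation. The polynomial identity
$$F(\varphi(v))=a\big(Q_\Lambda(y-v)-c_\Lambda\big)+b$$
holds on $Wx$, hence on $V$. So $\varphi$ is injective.

The set $\{\xi:F(\xi)\equiv b\bmod a\}$ contains a coset of $a\mathbb Z^r$, and all but finitely many of its points lie in the finite union of affine subspaces $G\varphi(V)$. Hence $r=n$ and $\varphi$ is bijective. Minimising both sides of the identity gives $\varphi(y)=0$ and $b=ac_\Lambda$.

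The linear map $v\mapsto\varphi(y-v)$ therefore identifies $aQ_\Lambda$ with $F$, and some lattice $L$ with $\mathbb Z^n$. The sets $S(L)$ and $GX$ differ in at most finitely many points. Both are invariant under translation by some lattice, so they are equal. The last assertion is immediate. ∎

For $\Lambda_0$, any such $L$ contains $X$ and hence $\Gamma$. So $\Gamma$ is the smallest possible lattice.

### Numerical data

In type $A_n^{(1)}$ we have $h=n+1$ and $24c=h^2-1$. Also $m=h$ for odd $h$, and $m=2h$ for even $h$.

In the other classical types we use coordinates with $|v|^2=\varepsilon\sum v_i^2$. Let $D_n$ be the lattice of integer vectors with even sum. The table lists the coordinates of $y$ up to order, with $1\le i\le n$.

| type | $h$ | $\varepsilon$ | $M$ | coordinates of $y$ | $m$ | $24c$ |
|---|---|---|---|---|---|---|
| $B_n^{(1)}$, $n\ge3$ | $2n$ | 1 | $D_n$ | $i/h$ | $h$ or $2h$ | $(n+1)(2n+1)$ |
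| $C_n^{(1)}$, $n\ge2$ | $2n$ | 2 | $\mathbb Z^n$ | $(2i-1)/(2h)$ | $2h$ | $h^2-1$ |
| $D_n^{(1)}$, $n\ge4$ | $2n-2$ | 1 | $D_n$ | $(i-1)/h$ | $h$ or $2h$ | $n(2n-1)$ |
| $A_{2n-1}^{(2)}$, $n\ge3$ | $2n-1$ | 1 | $D_n$ | $(2i-1)/(2h)$ | $2h$ or $4h$ | $n(2n+1)$ |
| $A_{2n}^{(2)}$, $n\ge1$ | $2n+1$ | 1 | $\mathbb Z^n$ | $(2i-1)/(2h)$ | $2h$ | $n(2n-1)$ |
| $D_{n+1}^{(2)}$, $n\ge2$ | $n+1$ | 2 | $\mathbb Z^n$ | $i/(2h)$ | $2h$ | $n(2n+1)$ |

The exceptional types have the following data.

| | $E_6^{(1)}$ | $E_7^{(1)}$ | $E_8^{(1)}$ | $F_4^{(1)}$ | $G_2^{(1)}$ | $E_6^{(2)}$ | $D_4^{(3)}$ |
|---|---|---|---|---|---|---|---|
| $h$ | 12 | 18 | 30 | 12 | 6 | 9 | 4 |
| $m$ | 12 | 36 | 30 | 12 | 6 | 18 | 12 |
| $c$ | $13/4$ | $133/24$ | $31/3$ | $13/4$ | $7/6$ | $13/6$ | $7/12$ |

In untwisted types, $m=h$ if $\rho^\vee\in M$ and $m=2h$ otherwise. In types $E_n^{(1)}$, the Freudenthal–de Vries formula gives $c=\dim(E_n)/24$. In the last four columns, the realisations of [BCG] give
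$$\rho^\vee=(3,2,1,8),\quad(-1,-2,3),\quad\tfrac12(5,3,1,11),\quad\tfrac13(-1,-4,5),$$
with $M$ the standard lattice $D_4$, $A_2$, $D_4$, $A_2$ respectively.

In every type, $h\mid m$ and $24c\in\mathbb Z$.

## 3. Proof of Theorem A

In untwisted types, the next lemma is Kostant's characterisation of the principal element, together with the rationality of that element [Ko, K2]. We give a proof valid in all types.

**Lemma 2.** *The orbit $Wy$ is the set of points at which every real root takes a value in $\frac1h\mathbb Z\setminus\{0\}$, and $W$ acts freely on it. If $\gcd(k,m)=1$, then $ky\in Wy$.*

*Proof.* The set described is $W$-stable. It contains $y$, since $\alpha(y)=\operatorname{ht}(\alpha)/h$. If a point $v$ of this set lies in the alcove, then the numbers $h\alpha_i(v)$ are positive integers with $\sum a_i\,h\alpha_i(v)=h=\sum a_i$. They all equal 1, so $v=y$. The action is free because $y$ is interior to the alcove.

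Now let $\gcd(k,m)=1$. If $a_0=2$, then $m$ is even and $k$ is odd. So in all types
$$\alpha(ky)=k\alpha(y)+(1-k)\alpha(0)\in\tfrac1h\mathbb Z .$$
Suppose $\alpha(ky)=0$. The linear part $w\ne1$ of the reflection in $\alpha$ then fixes $ky+M$ in $V/M$. It also fixes $y+M$, which is a multiple of $ky+M$. So a nontrivial element of $W$ fixes $y$, a contradiction. ∎

**Proposition 3.** *Let $K\supseteq M$ be a $W_0$-stable lattice whose translations permute the real roots. Put $\Gamma_K=K+\mathbb Zy$ and $m_K=[\Gamma_K:K]$, and let $G_K$ be the stabiliser of $\Gamma_K$ in $W_0$. Then $(g,q)\mapsto g(y-q)$ is a bijection from $G_K\times M$ onto the set of vectors that generate $\Gamma_K/K$. In particular $|G_K|=[K:M]\,\phi(m_K)$.*

One can take $K=M$, or the coweight lattice in an untwisted type.

*Proof.* The map is injective because $W$ acts freely on $Wy$. Its values generate $\Gamma_K/K$, because $G_K$ preserves both $\Gamma_K$ and $K$.

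Let $v$ generate $\Gamma_K/K$. Since $m_K\mid m$, we can write $v=ky+u$ with $u\in K$ and $\gcd(k,m)=1$. The real roots take the same set of values at $v$ as at $ky$. By Lemma 2, $v=g(y-q)$ for some $g\in W_0$ and $q\in M$. Then $g\Gamma_K=K+\mathbb Zv=\Gamma_K$, so $g\in G_K$. Counting cosets of $M$ gives the order of $G_K$. ∎

*Proof of Theorem A.* Take $K=M$. The bijection follows from Proposition 3 and (1). The group $G$ acts on $\Gamma/M\cong\mathbb Z/m$ by automorphisms, simply transitively on its generators. Hence $G\cong(\mathbb Z/m)^\times$.

In an untwisted type, $M$ is an even lattice, and $m$ and $h$ have the same prime divisors. Suppose that $Q(ky-q)=N+c$ and that a prime $p$ divides both $k$ and $m$. By (2), $N+c\in k^2c+p\mathbb Z$. Then $(k^2-1)c\in\mathbb Z$, so $c$ is $p$-integral. It follows that $p$ divides the numerator of $N+c$. ∎

## 4. Obstructions

Call a prime $p$ *obstructing* for $\Lambda$ if $c_\Lambda$ is $p$-integral and every element of $X$ has order divisible by $p$ in $V/M$. For $\Lambda_0$, this means that $p\mid m$ and $c$ is $p$-integral.

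We need a standard stationary phase computation. Let $\psi$ be the character of $\mathbb Q_p$ that is trivial on $\mathbb Z_p$ and satisfies $\psi(p^{-k})=e^{2\pi i/p^k}$.

**Lemma 4.** *Let $P$ be a nondegenerate quadratic form on $\mathbb Q_p^r$ and let $Y$ be a compact open subset. For all large $k$, the integral $\int_Y\psi(p^{-k}P(v))\,dv$ is nonzero if and only if $0\in Y$.*

*Proof.* Write $Y$ as a finite disjoint union of cosets $v+R$ of a $\mathbb Z_p$-lattice $R$, and let $I_v$ be the integral over $v+R$. Put $B(u,v)=P(u+v)-P(u)-P(v)$, and let $R^*$ be the dual of $R$ for $B$. Then
$$|I_v|^2=\int_R\int_R\psi\big(p^{-k}(P(u)+B(v+w,u))\big)\,dw\,du .$$
The inner integral vanishes unless $u\in p^kR^*$. For large $k$ we have $p^kR^*\subset R$ and $P(p^kR^*)\subset p^k\mathbb Z_p$. Hence
$$|I_v|^2=\operatorname{vol}(R)\int_{p^kR^*}\psi\big(p^{-k}B(v,u)\big)\,du .$$
This is nonzero exactly when $v\in R^{**}=R$. ∎

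**Proposition 5.** *If some prime $p$ is obstructing for $\Lambda$, then $\Lambda$ has no parametrisation and no counting formula.*

*Proof.* Suppose $(L,G)$ is a parametrisation. Let $v_0=y-x$, let $d$ be the denominator of $c_\Lambda$, and put $k=p^{i\phi(d)}$. Then $k\equiv1\bmod d$, so $kv_0\in S(L)$. For large $i$, each vector $kg^{-1}v_0$ with $g\in G$ has order prime to $p$ in $V/M$, and so lies outside $X$. Thus $kv_0\notin GX$, a contradiction.

Now suppose that $r_F(aN+b)=\kappa|\mathcal B_\Lambda(N)|$ for all large $N$, where $F$ has $r$ variables.

*Step 1: asymptotics.* For a root of unity $\zeta$ and $s>0$, put
$$A_\zeta(s)=\sum_{N\ge0}|\mathcal B_\Lambda(N)|\,\zeta^Ne^{-sN},\qquad R_\zeta(s)=\sum_{N\in\mathbb Z}r_F(aN+b)\,\zeta^Ne^{-sN}.$$
These are sums over $X$ and over the nonempty set $T=\{\xi\in\mathbb Z^r:F(\xi)\equiv b\bmod a\}$. Split each set into cosets of a lattice on which $\zeta^N$ is constant, and apply Poisson summation. As $s\to0^+$ we get, for some $\epsilon>0$,
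$$A_\zeta(s)=\lambda_\zeta\,e^{c_\Lambda s}s^{-n/2}+O(e^{-\epsilon/s}),\qquad R_\zeta(s)=\nu_\zeta\,e^{bs/a}s^{-r/2}+O(e^{-\epsilon/s}).$$
Here $\lambda_\zeta$ is a positive multiple of the mean of $\zeta^{Q_\Lambda(v)-c_\Lambda}$ over $X$. Likewise $\nu_\zeta$ is a positive multiple of the mean of $\zeta^{(F(\xi)-b)/a}$ over $T$. In particular $\lambda_1,\nu_1>0$.

The difference $E_\zeta=R_\zeta-\kappa A_\zeta$ is a finite linear combination of exponentials, so it is bounded as $s\to0^+$. Taking $\zeta=1$ gives $r=n$. It follows that
$$\nu_\zeta=\kappa\lambda_\zeta\quad\text{for every }\zeta. \tag{3}$$

*Step 2: $b/a=c_\Lambda$.* The function
$$\nu_1(e^{bs/a}-e^{c_\Lambda s})-s^{n/2}E_1(s)$$
is entire in $\sqrt s$ and vanishes to infinite order at $0$. So it is identically zero. If $b/a\ne c_\Lambda$, the first term is asymptotic, as $s\to\infty$, to a nonzero multiple of an exponential. The second term is either zero or asymptotic to $s^{n/2}$ times such a multiple. They cannot be equal, so $b/a=c_\Lambda$.

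*Step 3: Gauss sums.* Take $\zeta=e^{2\pi i/p^k}$ with $k$ large, so that $\zeta^N=\psi(p^{-k}N)$. The mean of $\zeta^{Q_\Lambda-c_\Lambda}$ over a coset $v+M\subset X$ is a multiple of the integral of $\psi(p^{-k}Q_\Lambda)$ over $v+M\otimes\mathbb Z_p$. This set does not contain $0$, because $p$ divides the order of $v$ in $V/M$. By Lemma 4, $\lambda_\zeta=0$.

By the Chinese remainder theorem, $\nu_\zeta$ is a nonzero multiple of the integral of $\psi(p^{-k}F/a)$ over
$$Y=\{\xi\in\mathbb Z_p^r:F(\xi)/a-c_\Lambda\in\mathbb Z_p\}.$$
Since $c_\Lambda$ is $p$-integral, $0\in Y$. By Lemma 4, $\nu_\zeta\ne0$. This contradicts (3). ∎

One family needs a different argument.

**Proposition 6.** *In type $A^{(2)}_{2n}$ with $h=2n+1=9^k$ and $k$ odd, $\Lambda_0$ has no perfect parametrisation.*

*Proof.* Here $M=\mathbb Z^n$ is self-dual and $\rho^\vee\in(\frac12+\mathbb Z)^n$. Also $n\equiv4\bmod 24$, so $c$ has denominator 6.

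Let $(L,G)$ be a parametrisation, and put $v=(h+1)y+e_1\in\Gamma\subset L$. Then
$$Q(v)-c=h(h+2)c+(h+1)(\rho^\vee|e_1)+\tfrac h2 .$$
The first and last terms lie in $\frac12+\mathbb Z$, and the middle term is an integer. So $v\in S(L)$, and $v\in gX$ for some $g\in G$. Since $v-y=\rho^\vee+e_1\notin M$, we have $g\ne1$.

Put $w=y-gy$. From $v-gy\in gM$ and $2(v-y)\in M$ we get $2w\in M+gM$.

For $u\in M$ we have $(\rho^\vee|u)\equiv\frac12|u|^2\bmod\mathbb Z$. Hence $(g\rho^\vee|u)\equiv\frac12|u|^2\bmod\mathbb Z$ for $u\in gM$. Therefore
$$hw=\rho^\vee-g\rho^\vee\in(M\cap gM)^*=M+gM .$$
As $h$ is odd, $w\in M+gM$. This says that $X\cap gX\ne\emptyset$, so the parametrisation is not perfect. ∎

## 5. Proof of Theorem B

Consider the condition

> **(P)** every prime divisor of $m$ divides the denominator of $a_0c$.

Suppose (P) holds and $ky-q\in S(\Gamma)$. By (2), $(k^2-1)a_0c\in\mathbb Z$, so $\gcd(k,m)=1$. Thus $S(\Gamma)$ consists of generators. By Proposition 3 and Lemma 1, $(\Gamma,G)$ is a perfect parametrisation.

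We now determine when (P) holds. A prime $p\ge5$ dividing $h$ is obstructing, because $h\mid m$ and $24c\in\mathbb Z$. So assume that $h$ is 3-smooth. By the tables, $m$ is then 3-smooth too.

Among the exceptional types, 3 is obstructing for $E_6^{(1)}$ and $F_4^{(1)}$. Condition (P) holds for $E_7^{(1)}$, $G_2^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$.

In the classical types, $3\mid m$ only if $3\mid h$, and in that case the data give $3\nmid24c$. So (P) holds at the prime 3.

At the prime 2, condition (P) always holds in types $A_n^{(1)}$ and $C_n^{(1)}$. In the other classical types it fails exactly when

- $h/2\equiv7\bmod8$, in types $B_n^{(1)}$ and $D_n^{(1)}$;
- $h\equiv15\bmod16$, in type $A^{(2)}_{2n-1}$;
- $h\equiv1\bmod8$, in types $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$.

A 3-smooth number is never $7\bmod8$, and it is $1\bmod8$ exactly when it is a power of 9. So only $D^{(2)}_{9^k}$ and $A^{(2)}_{9^k-1}$ remain.

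For $D^{(2)}_{9^k}$, and for $A^{(2)}_{9^k-1}$ with $k$ even, we have $8\mid n$, so 2 is obstructing. Proposition 5 disposes of all types with an obstructing prime. Proposition 6 handles $A^{(2)}_{9^k-1}$ with $k$ odd. ∎

**Example.** In type $G_2^{(1)}$, the lattice $\Gamma$ has basis $y$ and $(0,1,-1)$. In this basis $6Q=7\xi_1^2-30\xi_1\xi_2+36\xi_2^2$. After the substitution $\xi_1\mapsto\xi_1+2\xi_2$, the cores of size $N$ represent, up to sign, all integer solutions of
$$7\xi_1^2-2\xi_1\xi_2+4\xi_2^2=6N+7 .$$

## 6. Proofs of Theorem D(1) and Theorem C

*Proof of Theorem D(1).* Here $x=(\frac12,\dots,\frac12)$ and $Wx=x+\mathbb Z^n$. Put $z=x-y$, so that $X=-z+\mathbb Z^n$. In all three types, the coordinates of $z$ are the numbers $i/h$ with $0<i<h/2$, together with at most one zero. Moreover
$$\begin{aligned}
Q_\Lambda&=n\sum v_i^2, & 24c_\Lambda&=(n-1)(2n-1) &&\text{in type }B_n^{(1)},\\
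Q_\Lambda&=h\sum v_i^2, & 24c_\Lambda&=h^2-1 &&\text{in the other two types.}
\end{aligned}$$

For $k\in(\mathbb Z/h)^\times$, there is a unique signed permutation $g_k$ of the nonzero coordinates such that $g_kz\equiv kz\bmod\mathbb Z^n$. These permutations form a group. The sets $g_kX$ are the cosets that generate $L/\mathbb Z^n$, where $L=\mathbb Z^n+\mathbb Zz$, and each occurs once.

For $q\in\mathbb Z^n$ and any $k\in\mathbb Z$ we have $Q_\Lambda(kz+q)\in k^2c_\Lambda+\mathbb Z$. If every prime divisor of $h$ divides the denominator of $c_\Lambda$, it follows that $S(L)=\bigsqcup_k g_kX$. This is a perfect parametrisation. Any prime divisor of $h$ that does not divide this denominator is obstructing, and Proposition 5 applies.

A prime $p\ge5$ never divides the denominator. The prime 3 divides it whenever $3\mid h$. The prime 2 divides $h$ only in type $B_n^{(1)}$, where it is obstructing exactly when $n\equiv1\bmod8$. For 3-smooth $n$, this means that $n$ is a power of 9. ∎

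*Proof of Theorem C.* By [GKS], $sc_t(N)$ is the number of $q\in\mathbb Z^{\lfloor t/2\rfloor}$ such that
$$N=t\sum q_i^2+\sum(2i-1)q_i\quad(t\text{ even}),\qquad N=t\sum q_i^2+\sum2iq_i\quad(t\text{ odd}).$$
So $sc_t$ counts $\Lambda_0$-cores of type $C_n^{(1)}$ when $t=2n\ge4$, and $\Lambda_n$-cores of type $A^{(2)}_{2n}$ when $t=2n+1$. Also $sc_2=c_2$, and for $t=2$ parts 1 and 2 coincide. The existence statement now follows from Theorems B and D(1).

Parts 2 and 3 are the perfect parametrisations above, written in coordinates. The rescaled lattices are $2t\mathbb Z^n+\mathbb Z(1,3,\dots,t-1)$ and $t\mathbb Z^n+\mathbb Z(1,2,\dots,n)$.

For part 1, apply Proposition 3 in type $A^{(1)}_{t-1}$, with $K$ the coweight lattice. Then $[K:M]=m_K=t$, so $|G_K|=t\phi(t)$. Identify $V$ with $\mathbb Q^t/\mathbb Q(1,\dots,1)$. Each element of $\Gamma_K$ is uniquely of the form $(p_0,\dots,p_{t-1})/t$ with the $p_i$ as in the statement, and its value under $Q$ is
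$$\frac1{2t^2}\sum_{i<j}(p_i-p_j)^2 .$$

It remains to show that every element $ky-u$ of $S(\Gamma_K)$, with $u\in K$, generates $\Gamma_K/K$. Proposition 3 gives $Q(y-u)\in c+\mathbb Z$, and we have $\operatorname{ht}(u)\in\frac12\mathbb Z$. The expansion (2) then gives $(k^2-1)c\in\frac12\mathbb Z$, that is,
$$12\mid(k^2-1)(t^2-1).$$
As $t$ is 3-smooth, this forces $\gcd(k,t)=1$. ∎

## 7. Proof of Theorem D(2)

Let $o(u)$ be the number of odd entries of $u\in\mathbb Z^n$. Here $0<j<n$, and $Wx=\{u/2:o(u)=j\}$. We rescale $V$ by a factor of 2 and put $z=2y$. Then
$$X=\{z-u:u\in\mathbb Z^n,\ o(u)=j\},\qquad Q_\Lambda(v)=\tfrac\gamma2\sum v_i^2,\qquad Q_\Lambda(z)=\ell c .$$
The data are as follows, where $m'$ is the order of $z$ modulo $\mathbb Z^n$.

| type | $\ell$ | $\gamma$ | $z_i$ | $m'$ |
|---|---|---|---|---|
| $C_n^{(1)}$ | 1 | $n$ | $(2i-1)/(2n)$ | $2n$ |
| $D_{n+1}^{(2)}$ | 2 | $n+1$ | $i/(n+1)$ | $n+1$ |
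| $B_n^{(1)}$ | 2 | $n$ | $i/n$ | $n$ |
| $D_n^{(1)}$ | 2 | $n-1$ | $(i-1)/(n-1)$ | $n-1$ |
| $A^{(2)}_{2n-1},\ A^{(2)}_{2n}$ | 2 | $h/2$ | $(2i-1)/h$ | $h$ |

We refer to the last row as type $A^{(2)}$. Expanding gives
$$Q_\Lambda(kz-u)-k^2\ell c=\tfrac\gamma2\sum u_i^2-k\sum\gamma z_iu_i. \tag{4}$$
The right side lies in $\frac14\mathbb Z$, and outside type $A^{(2)}$ it lies in $\frac12\mathbb Z$. In particular $24c_\Lambda\in\mathbb Z$.

A prime $p\ge5$ dividing $h$ also divides $m'$, so it is obstructing. This proves the first assertion. From now on $h$ is 3-smooth.

Call $u$ *admissible* if $Q_\Lambda(z-u)\in c_\Lambda+\mathbb Z$. Put $e=1$ if some $z_i$ equals $\frac12$, and $e=0$ otherwise. By (4):

- in type $A^{(2)}$, $u$ is admissible if and only if $o(u)\equiv j\bmod4$;
- in the other types with $e=0$, $u$ is admissible if and only if $o(u)\equiv j\bmod2$;
- if $e=1$, every $u$ is admissible.

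Let $H$ be the group of all signed permutations. Put $L=\mathbb Z^n+\mathbb Zz$, and let $G$ be the stabiliser of $L$ in $H$.

**Step 1. Every $G$-orbit in $S(L)$ meets $z+\mathbb Z^n$.**

Let $v=kz-u\in S(L)$. By (4), $(k^2-1)\ell c$ lies in $\frac14\mathbb Z$, and in $\frac12\mathbb Z$ outside type $A^{(2)}$.

If $3\mid m'$, then 3 divides the denominator of $c$, so $3\nmid k$. If $2\mid m'$, the type is not $A^{(2)}$, and the tables show that 4 divides the denominator of $\ell c$. So $k$ is odd.

Hence $\gcd(k,m')=1$. Since $m'\mid m$, we may change $k$ modulo $m'$ so that $\gcd(k,m)=1$. Lemma 2 then gives $w\in W_0\subset H$ with $wz\in kz+\mathbb Z^n$. This $w$ lies in $G$, and $w^{-1}v\in z+\mathbb Z^n$.

**Step 2. The sets $O(u)=\{o(u'):u'\in\mathbb Z^n,\ z-u'\in H(z-u)\}$.**

In type $A^{(2)}$, the number $o(u)$ equals the number of even coordinates of $h(z-u)$. So $O(u)=\{o(u)\}$.

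In the other types, call $\{i,i'\}$ a *pair* if $i\ne i'$ and $z_i+z_{i'}=1$. Let $d\ge1$ be the number of pairs. Then $n=2d+e+f$, where $f=1$ in type $B_n^{(1)}$ (the unpaired coordinate $z_n=1$) and $f=0$ otherwise.

Let $s$ be the number of pairs whose two entries in $u$ have different parities. Let $\eta\in\{0,1\}$ be the parity of $u_n$ if $f=1$, and put $\eta=0$ otherwise. We claim that
$$O(u)=\{\eta+s+2i+\iota:\ 0\le i\le d-s,\ 0\le\iota\le e\}, \tag{5}$$
and that each value is reached by an element of $G$.

The distance from $z_i-u_i$ to $2\mathbb Z$ is $z_i$ for even $u_i$, and $1-z_i$ for odd $u_i$. The multiset of these distances is invariant under $H$. It determines $s$, which is the number of repeated values. It also determines $\eta$, since in type $B_n^{(1)}$ the value $0$ occurs exactly when $\eta=1$. This proves the inclusion $\subseteq$.

For a pair $\{i,i'\}$, the map $(v_i,v_{i'})\mapsto(-v_{i'},-v_i)$ replaces $(u_i,u_{i'})$ by $(1-u_{i'},1-u_i)$. It exchanges two even entries with two odd entries. If $z_i=\frac12$, the map $v_i\mapsto-v_i$ replaces $u_i$ by $1-u_i$. These maps preserve $z+\mathbb Z^n$, so they lie in $G$. They produce all the values in (5), which proves the claim.

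**Step 3. A parametrisation by signed permutations exists if and only if**
$$j\in O(u)\quad\text{for every admissible }u. \tag{6}$$

If (6) holds, Steps 1 and 2 give $S(L)=GX$.

Conversely, let $(L',G')$ be a parametrisation with $G'\subset H$. Since $0<j<n$, the differences of elements of $X$ generate $D_n$. So $L'$ contains $z-u$ whenever $o(u)\equiv j\bmod2$, and (6) holds for all admissible $u$ of this parity. Admissible $u$ of the other parity occur only when $e=1$. In that case, changing by 1 the entry $u_i$ with $z_i=\frac12$ corrects the parity and leaves $O(u)$ unchanged.

**Step 4. Solving (6).**

In type $A^{(2)}$, condition (6) says that $j$ is the only integer of $[0,n]$ in its class modulo 4. Equivalently, $n-3\le j\le3$. Since $h$ is a power of 3, this leaves $A_8^{(2)}$ with $j=1,2,3$ and $A_9^{(2)}$ with $j=2,3$.

In the other types, fix $\eta\in\{0,f\}$.

- If $e=1$, the smallest set (5) occurs at $s=d$. So (6) requires exactly that $j-\eta\in\{d,d+1\}$.
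- If $e=0$, admissibility means $s\equiv j-\eta\bmod2$, and the smallest set occurs at the $s\in\{d-1,d\}$ of that parity. So (6) requires exactly that $|j-\eta-d|\le1$.

For $f=0$, both conditions read $|2j-n|\le2$. For $f=1$ they must hold for both values of $\eta$, and both then read $|2j-n|\le1$. ∎

## 8. What remains open

For $\Lambda_0$, perfect parametrisations are completely classified. In type $A^{(2)}_{9^k-1}$ with $k$ odd, we have not classified non-perfect parametrisations or counting formulas. For 3-smooth $h$, Theorem D(2) concerns only groups of signed permutations. We have not treated the fundamental weights of exceptional types that are not images of $\Lambda_0$ under diagram automorphisms.
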